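\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wk}{\operatorname{wk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbf{\Delta}}

\begin{document}

\begin{frontmatter}
\title{Weak Non-compactness in Spaces of Compact Operators\\ via Closure and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hilbert space $H$ we compare De Blasi's measure of weak non-compactness with the bidual measure on the space $K(H)$ of compact operators. Solving a problem of Hamhalter and Kalenda, we show that the two measures are equal when $H$ is separable, and not even equivalent when it is not. The equality is obtained by combining the norm and the weak topology in one probabilistic approach structure and passing between its closure tower and its ultrafilter convergence. We also decide the problem for compact operators between reflexive $\ell_p$-spaces and for all C$^*$-algebras of compact operators. The equality is inherited by the quotients of $K(\ell_2)$ but not by its subspaces: the two measures are not equivalent in $\VMO$.
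\end{abstract}
\end{frontmatter}

\section{Introduction}

De Blasi's \cite{DeBlasi} measure of weak non-compactness of a bounded set $A$ in a Banach space $X$ is the number
$$\omega(A)=\inf\{\alpha\geq 0\mid A\subseteq W+\alpha B_X\text{ for some weakly compact }W\subseteq X\},\qquad(*)$$
with $B_X$ the closed unit ball. The quantitative versions of the theorems of Krein, Eberlein--\v Smulyan and Gantmacher (see \cite{FHMZ, AC}) use instead the bidual measure
$$\wk(A)=\sup\{\dist(\lim\fa,X)\mid \fa\text{ an ultrafilter on }A\},\qquad(**)$$
or quantities equivalent to it; here $\lim\fa$ is the weak$^*$ limit in $X^{**}$. Both numbers vanish exactly for relatively weakly compact sets, and one always has $\wk\leq\omega$. The measures are called {\em equivalent} in $X$ if $\omega\leq C\wk$ for some constant $C$.

A space constructed by Astala and Tylli \cite{AT} shows that equivalence may fail (see \cite{AC}). By contrast, $\omega=\wk$ holds in $c_0(\Gamma)$ and $L_1(\mu)$ \cite{KKS}, in spaces of nuclear operators between reflexive $\ell_p$-spaces \cite{HK}, and in preduals of von Neumann algebras and JBW$^*$-triples \cite{HKPP}. This covers the non-commutative analogues of $L_1(\mu)$, but not that of $c_0(\Gamma)$. Hamhalter and Kalenda \cite[Problem 3]{HK} asked whether $\omega$ and $\wk$ are equivalent in the space $K(H)$ of compact operators on a Hilbert space $H$. To our knowledge the question has remained open, even for $H=\ell_2$. Our main result (Theorem \ref{main}) answers it for every $H$:
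\begin{enumerate}
\item[(1)] if $H$ is separable, then $\omega=\wk$ in $K(H)$;
\item[(2)] if $H$ is not separable, then for every $\varepsilon\in(0,1]$ the unit ball of $K(H)$ has a subset $A$ with $\omega(A)=1$ and $\wk(A)=\varepsilon$.
\end{enumerate}

In the language of Lowen's approach spaces \cite{Lowen}, $(*)$ is defined by closure and $(**)$ by convergence. We use the terminology of Lai and Tholen \cite{LT}. Extending work of Lowen and of Clementino and Hofmann \cite{CH}, they showed that an approach structure with values in a completely distributive quantale can be given either by a tower of closure operators or by ultrafilter convergence. Our argument can be phrased in these terms for a suitable quantale. Over $[0,\infty]$, the tower above a weakly compact set $W$ consists of the sets $W+\alpha B_X$, and an ultrafilter may converge weakly to a point of $W$ without containing any of them for small $\alpha$. Over the quantale $\DD$ of distance distribution functions, the tower acquires a second parameter. When $X^*$ is separable we use it to record a weak error, and the tower then detects the distance of $\lim\fa$ from $W$. This is done in Section 2, with direct proofs.

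In Section 3 we work in this tower to construct a non-linear map $X\to X$ that moves points by little more than $\theta$ and sends every bounded set $A$ with $\wk(A)<\theta$ to a relatively weakly compact set (Theorem \ref{shrink}). It replaces the coordinatewise truncation available in $c_0(\Gamma)$. The construction requires a {\em patching property} of $X$. For compact operators this comes from the block-diagonal estimate familiar from the theory of M-ideals \cite[Chapter VI]{HWW}.

The last section shows that neither separability nor patching can be omitted. There we complete the proof of the main result, determine the C$^*$-algebras of compact operators in which the two measures are equivalent, and show that they are not equivalent in Sarason's space $\VMO$. These examples also bear on Problems 1 and 4 of \cite{HK}, which ask about classical Banach spaces and C$^*$-algebras in general.

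\section{Measures of weak non-compactness via closure towers}

Banach spaces may be real or complex, and the sets to which $\omega$ and $\wk$ are applied are non-empty and bounded. An ultrafilter $\fa$ on $X$ is {\em bounded} if it contains a bounded set, so that $\lim\fa\in X^{**}$ exists. Its image under a map $g$ is denoted by $g[\fa]$. We identify the ultrafilters on $A\subseteq X$ with the ultrafilters on $X$ that contain $A$. A bounded set $A$ is relatively weakly compact precisely when $\lim\fa\in X$ for all of them.

We first recall some notions from \cite{LT}. The quantale $\DD$ consists of the functions $\varphi:[0,\infty]\to[0,1]$ with $\varphi(\beta)=\sup_{\alpha<\beta}\varphi(\alpha)$ for all $\beta$. It is ordered pointwise and has the product $(\varphi\odot\psi)(\gamma)=\sup_{\alpha+\beta\leq\gamma}\varphi(\alpha)\psi(\beta)$. For $\alpha,\eta\in[0,\infty)$, let $\pi_{\alpha,\eta}\in\DD$ have the value $0$ on $[0,\alpha]$ and $\exp(-\eta)$ elsewhere. These step functions are coprime and generate $\DD$ under joins, and $\pi_{0,0}$ is the unit. A {\em probabilistic approach structure} on $X$ assigns an element $\delta(x,M)\in\DD$ to all $x\in X$ and $M\subseteq X$, such that
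$$\delta(x,\{x\})=\pi_{0,0},\quad \delta(x,\emptyset)=0,\quad \delta(x,M\cup N)=\delta(x,M)\vee\delta(x,N),\quad \delta(x,c^{\varphi}M)\odot\varphi\leq\delta(x,M).$$
Its {\em closure tower} and its {\em ultrafilter convergence} are given by
$$c^{\varphi}M=\{x\in X\mid\delta(x,M)\geq\varphi\}\qquad\text{and}\qquad(\ell\fa)(x)=\bigwedge_{M\in\fa}\delta(x,M),$$
and either one determines $\delta$ \cite[Proposition 2.6, Theorem 3.6]{LT}.

{\em For the rest of this section, $X^*$ is separable.} We fix a dense sequence $(x_j^*)_{j\geq1}$ in $B_{X^*}$ and put
$$|z|=\sum_{j\geq1}2^{-j}|z(x_j^*)|\qquad(z\in X^{**}).$$
This norm satisfies $|z|\leq\|z\|$ and induces the weak$^*$ topology on every bounded subset of $X^{**}$. Boundedness and $\dist$ always refer to the original norm. For $z\in X^{**}$, $M\subseteq X$ and $\alpha\in[0,\infty)$, let
$$e_\alpha(z,M)=\inf\{|z-y-r|\mid y\in M,\ r\in\alpha B_X\}.$$
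For $M=\{0\}$ and $z\in X$ this is the $E$-functional of approximation theory \cite[Chapter 7]{BL}.

\begin{prop}\label{tower}
The formula $\delta(x,M)(\alpha)=\exp(-e_\alpha(x,M))$, for $0<\alpha<\infty$, determines a probabilistic approach structure on $X$. The member of its closure tower indexed by $\pi_{\alpha,\eta}$ is
$$c^{\alpha,\eta}M=\{x\in X\mid e_\alpha(x,M)\leq\eta\}.$$
\end{prop}

\begin{proof}
For $M\neq\emptyset$, the function $\alpha\mapsto e_\alpha(x,M)$ is non-increasing and, since $|\cdot|\leq\|\cdot\|$, $1$-Lipschitz. Hence $\delta(x,M)$ extends uniquely to an element of $\DD$, and $\delta(x,M)\geq\pi_{\alpha,\eta}$ means $e_\alpha(x,M)\leq\eta$. The first three axioms are immediate. The triangle inequality gives, for $N\neq\emptyset$,
$$e_{\alpha+\beta}(x,M)\leq e_\alpha(x,N)+\sup_{y\in N}e_\beta(y,M),$$
and the choice $N=c^\varphi M$ yields the fourth.
\end{proof}

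Weak$^*$ limits can now be located by means of the tower.

\begin{prop}\label{dictionary}
For a bounded ultrafilter $\fa$ on $X$, a non-empty weakly compact set $W\subseteq X$ and $\alpha\in[0,\infty)$,
$$\dist(\lim\fa,W)\leq\alpha\iff\forall\eta>0:\ c^{\alpha,\eta}W\in\fa.$$
Moreover, $c^{\alpha,0}W=W+\alpha B_X$.
\end{prop}

\begin{proof}
By the theorems of Goldstine and Alaoglu, the weak$^*$ closure of the bounded set $W+\alpha B_X$ is $W+\alpha B_{X^{**}}$. For $z\in X^{**}$ we therefore have
$$e_\alpha(z,W)=0\iff z\in W+\alpha B_{X^{**}}\iff\dist(z,W)\leq\alpha,$$
the distance being attained by weak$^*$ lower semicontinuity of the norm. For $z\in X$ this proves the last assertion. For $z=\lim\fa$ we have $|x-z|\to0$ along $\fa$, so that $e_\alpha(x,W)\to e_\alpha(z,W)$. This limit is $0$ precisely when $\fa$ contains $c^{\alpha,\eta}W$ for every $\eta>0$.
\end{proof}

\begin{rem}
(1) The inequality $\pi_{\alpha,0}\leq(\ell\fa)(x)$ says that every $M\in\fa$ meets every $c^{\alpha,\eta}\{x\}$ with $\eta>0$, that is, that the latter sets belong to $\fa$. For bounded $\fa$, Proposition \ref{dictionary} thus gives
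$$\|\lim\fa-x\|=\inf\{\alpha\mid(\ell\fa)(x)(\alpha)=1\}.$$
So the change of base $\DD\to[0,\infty]$, $\varphi\mapsto\inf\{\alpha\mid\varphi(\alpha)=1\}$, of \cite[Section 4]{LT} recovers on bounded sets the weak approach structure of $X$ (see \cite{Lowen}). For the general question of which approach spaces come from probabilistic metrics, see \cite{CL}.

(2) In terms of the tower, the two measures differ only in the order of two quantifiers. With $W$ ranging over the non-empty weakly compact subsets of $X$ and $\fa$ over the ultrafilters on $A$, Proposition \ref{dictionary} gives
\begin{align*}
\omega(A)&=\inf\{\alpha\mid\exists W\ \forall\fa\ \forall\eta>0:\ c^{\alpha,\eta}W\in\fa\},\\
\wk(A)&=\inf\{\alpha\mid\forall\fa\ \exists W\ \forall\eta>0:\ c^{\alpha,\eta}W\in\fa\}.
\end{align*}
\end{rem}

\section{Weakly compact approximation via ultrafilter convergence}

To interchange these quantifiers, we must be able to replace one small remainder by another without visibly changing it in the weak topology.

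\begin{defn}\label{patching}
A Banach space $X$ with separable dual has the {\em patching property} if, for all $\eta>0$ and $0<\alpha<\beta<\infty$, there is a weakly compact set $W\subseteq X$ such that
$$\forall r,s\in\alpha B_X\ \ \exists r'\in\beta B_X:\quad|r'-r|\leq\eta\quad\text{and}\quad s-r'\in W.$$
\end{defn}

Since $\|r'-r\|\leq\alpha+\beta$, one may equivalently require $r'-r$ to lie in a prescribed weak neighbourhood of $0$. The property is therefore independent of the choice of $(x_j^*)$.

We regard operators $\ell_p(J)\to\ell_q(\Lambda)$ as matrices and use the following standard facts about $X=K(\ell_p(J),\ell_q(\Lambda))$, for $1<p,q<\infty$ and arbitrary sets $J,\Lambda$ \cite[Proposition 3.1, Lemma 3.4]{HK}. The finitely supported matrices are dense in $X$, and the matrix coefficients span a dense subspace of $X^*$. The bidual $X^{**}$ is the space of all bounded operators $\ell_p(J)\to\ell_q(\Lambda)$. In particular, weak$^*$ convergence on bounded subsets of $X^{**}$ is entrywise convergence.

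\begin{prop}\label{examples}
The following spaces have a separable dual and the patching property:
\begin{enumerate}
\item[{\rm(1)}] $K(\ell_p,\ell_q)$, for $1<p\leq q<\infty$;
\item[{\rm(2)}] every separable reflexive space;
\item[{\rm(3)}] every quotient of a space with a separable dual and the patching property.
\end{enumerate}
\end{prop}

\begin{proof}
Separability of the dual is clear in each case.

(1) Choose $N$ such that $|T|\leq\eta$ whenever $T\in2\alpha B_X$ vanishes on the upper left $N\times N$ corner. Such an $N$ exists, since a bounded sequence that tends to $0$ entrywise is weakly null. Let $P$ denote the projection onto the first $N$ coordinates, in either space, and let $Q=1-P$. The set
$$W=\{T\in X^{**}\mid QTQ=0,\ \|T\|\leq2\alpha\}$$
is weak$^*$ compact and consists of operators of rank at most $2N$, so it is a weakly compact subset of $X$. Given $r,s\in\alpha B_X$, put $r'=PrP+QsQ$. Since $p\leq q$,
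$$\|r'\xi\|_q\leq\alpha\big(\|P\xi\|_p^q+\|Q\xi\|_p^q\big)^{1/q}\leq\alpha\|\xi\|_p\qquad(\xi\in\ell_p).$$
Finally, $P(r'-r)P=0$ gives $|r'-r|\leq\eta$, and $Q(s-r')Q=0$ gives $s-r'\in W$.

(2) Take $r'=r$ and $W=2\alpha B_X$.

(3) Choose $\alpha'\in(\alpha,\beta)$, lift $r$ and $s$ to elements of norm at most $\alpha'$, patch the lifts, and apply the quotient map. That map is weakly continuous, so it preserves weak compactness, and preimages of weak neighbourhoods of $0$ are weak neighbourhoods of $0$.
\end{proof}

The central construction is the following one. The map that it produces does not depend on any particular bounded set.

\begin{thm}\label{shrink}
Let $X$ have a separable dual and the patching property, and let $0<\theta<\theta'<\infty$. Then there is a map $g:X\to X$ such that, for all $x\in X$ and all bounded ultrafilters $\fa$ on $X$,
\begin{enumerate}
\item[{\rm(G1)}] $\|x-g(x)\|\leq\theta'$,
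\item[{\rm(G2)}] if $\|\lim\fa\|\leq\theta$, then $\lim g[\fa]=0$,
\item[{\rm(G3)}] if $\dist(\lim\fa,X)<\theta$, then $\lim g[\fa]\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix numbers $\theta=\theta_1<\theta_2<\dots<\theta'$ and finite sets $\{0\}=F_1\subseteq F_2\subseteq\dots$ with norm-dense union in $X$. For $k,n\geq1$, let $W_{k,n}$ be a weakly compact set provided by Definition \ref{patching} for $\eta=2^{-k}/n$, $\alpha=\theta_k$ and $\beta=\theta_{k+1}$.

Given $x\in X$, put $\varepsilon_k=e_\theta(x,F_k)$. This sequence is non-increasing, and by Proposition \ref{dictionary} one has $\varepsilon_k=0$ exactly when $x\in F_k+\theta B_X$. Hence there is a least $m$ with $\varepsilon_m=0$, and for every $k\leq m$ we can choose
$$y_k\in F_k,\quad s_k\in\theta B_X\qquad\text{with}\qquad|x-y_k-s_k|\leq2\varepsilon_k.$$
For $k<m$, let $n_k$ be the least positive integer with $1/n_k\leq\varepsilon_k$. Starting with $r_1=s_1$ and patching $r_k$ with $s_{k+1}$, we obtain elements $r_k\in\theta_kB_X$ $(k\leq m)$ with
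$$|r_{k+1}-r_k|\leq2^{-k}\varepsilon_k,\qquad s_{k+1}-r_{k+1}\in W_{k,n_k}\qquad(k<m).$$
We define $g(x)=x-r_m$. Then (G1) holds; in particular, $g[\fa]$ is bounded whenever $\fa$ is.

Next we determine the effect of $g$ on the closure tower. For $k\leq m$ one has $|r_m-r_k|\leq\sum_{j\geq k}2^{-j}\varepsilon_j\leq\varepsilon_k$, and therefore
\begin{equation}\label{estimate}
|g(x)-(y_k+s_k-r_k)|\leq|x-y_k-s_k|+|r_k-r_m|\leq3\varepsilon_k.
\end{equation}
Since $y_1+s_1-r_1=0$, the case $k=1$ gives
\begin{equation}\label{first}
g\big(c^{\theta,\eta}\{0\}\big)\subseteq c^{0,3\eta}\{0\}\qquad(\eta>0).
\end{equation}
For $k,N\geq1$ consider the weakly compact set $V_{k,N}=F_{k+1}+\bigcup_{n\leq N}W_{k,n}$. If $x\notin c^{\theta,1/N}F_k$, then $\varepsilon_k>1/N$, so that $k<m$ and $n_k\leq N$. Thus $y_{k+1}+s_{k+1}-r_{k+1}\in V_{k,N}$, and \eqref{estimate} for $k+1$ gives
\begin{equation}\label{second}
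g\big(c^{\theta,\eta}F_{k+1}\setminus c^{\theta,1/N}F_k\big)\subseteq c^{0,3\eta}V_{k,N}\qquad(\eta>0).
\end{equation}
Note that $V_{k,N}$ does not depend on $\eta$.

It remains to pass from closure to convergence, using Proposition \ref{dictionary} in both directions. Let $z=\lim\fa$. If $\|z\|\leq\theta$, then $c^{\theta,\eta}\{0\}\in\fa$ for all $\eta>0$. By \eqref{first}, $c^{0,3\eta}\{0\}\in g[\fa]$ for all $\eta>0$, which means $\lim g[\fa]=0$. This proves (G2).

For (G3) we may assume $\dist(z,X)<\theta<\|z\|$. Then there is $k\geq1$ with
$$\dist(z,F_{k+1})\leq\theta<\dist(z,F_k).$$
Hence $c^{\theta,\eta}F_{k+1}\in\fa$ for all $\eta>0$, while $c^{\theta,1/N}F_k\notin\fa$ for some $N$. The complement of the latter set belongs to $\fa$, so \eqref{second} shows $c^{0,3\eta}V_{k,N}\in g[\fa]$ for all $\eta>0$. Consequently, $\lim g[\fa]\in V_{k,N}\subseteq X$.
\end{proof}

Condition (G2) allows us to treat any number of summands at once.

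\begin{thm}\label{equality}
Let $X$ be the $c_0$-sum of an arbitrary family $(X_i)_{i\in I}$ of Banach spaces, each having a separable dual and the patching property. Then $\omega=\wk$ in $X$.
\end{thm}

\begin{proof}
Let $\wk(A)<\theta<\theta'$, and choose maps $g_i:X_i\to X_i$ as in Theorem \ref{shrink}. By (G2) for principal ultrafilters, $g_i$ vanishes on $\theta B_{X_i}$. Hence $g(x)=(g_i(x_i))_{i\in I}$ defines a map $X\to X$, and $\|x-g(x)\|\leq\theta'$.

The bidual $X^{**}$ is the $\ell_\infty$-sum of the spaces $X_i^{**}$, and limits of bounded ultrafilters are computed coordinatewise. Let $\fa$ be an ultrafilter on $A$ with limit $z=(z_i)$. Since $\|z-x\|<\theta$ for some $x\in X$, we have $\dist(z_i,X_i)<\theta$ for all $i$, and $\|z_i\|\leq\theta$ for all but finitely many $i$. By (G3) and (G2), the $i$-th coordinate of $\lim g[\fa]$ lies in $X_i$, and only finitely many coordinates are non-zero. So $\lim g[\fa]\in X$.

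Every ultrafilter on $g(A)$ is of the form $g[\fa]$, so $g(A)$ is relatively weakly compact and $\omega(A)\leq\theta'$. This proves $\omega(A)\leq\wk(A)$. The reverse inequality holds in every Banach space, since $A\subseteq W+\alpha B_X$ with $W$ weakly compact forces $\lim\fa\in W+\alpha B_{X^{**}}$.
\end{proof}

For one-dimensional $X_i$ one recovers the equality in $c_0(\Gamma)$ of \cite[Proposition 10.2]{KKS}. With Proposition \ref{examples} we obtain:

\begin{cor}\label{separable}
One has $\omega=\wk$ in $K(\ell_p,\ell_q)$ for $1<p\leq q<\infty$, in every quotient of such a space, and in every $c_0$-sum of separable reflexive spaces.
\end{cor}

\begin{rem}
For $X=K(\ell_2)$ one cannot obtain $g$ by lowering all singular values by a fixed amount $\theta$. Let $(u_m)$ be the unit vector basis and $\lambda>\theta$. Put $T_nu_m=u_m+\lambda u_{n+m}$ for $m\leq n$, and $T_nu_m=0$ for $m>n$. The sequence $(T_n)$ converges weak$^*$ to the identity, so $\wk(\{T_n\mid n\geq1\})=1$. All non-zero singular values of $T_n$ equal $\sqrt{1+\lambda^2}$. Lowering them multiplies $T_n$ by a positive constant, and the limit remains non-compact.
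\end{rem}

\section{Non-equivalence via averaging}

Both lower estimates of this section rest on a well-known consequence of Mazur's theorem, whose combinatorial form is Pt\'ak's lemma \cite{Ptak}. By a {\em mean} we understand a finitely supported function $\mu$ from $\N=\{1,2,\dots\}$ to the non-negative rationals with $\sum_m\mu(m)=1$. There are only countably many means.

\begin{lem}\label{average}
Let $(f_m)$ be a uniformly bounded sequence of continuous functions on a compact Hausdorff space $W$ that converges pointwise to $0$. For all $n\geq0$ and $\eta>0$ there is a mean $\mu$, supported in $\{m\mid m>n\}$, with $|\sum_m\mu(m)f_m|<\eta$ on $W$.
\end{lem}

\begin{proof}
By dominated convergence, $(f_m)_{m>n}$ is weakly null in $C(W)$. By Mazur's theorem some convex combination has norm less than $\eta$, and a small perturbation makes its coefficients rational.
\end{proof}

The index sets in the next proof resemble the admissible sets of Talagrand \cite{Talagrand}.

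\begin{prop}\label{nonseparable}
Let $1<p\leq q<\infty$, let $J$ be infinite and $\Lambda$ uncountable. For every $d\geq1$ there is a set $A_d\subseteq K(\ell_p(J),\ell_q(\Lambda))$ of operators of norm $d^{1/q}$ with
$$\wk(A_d)\leq1\qquad\text{and}\qquad\omega(A_d)=d^{1/q}.$$
\end{prop}

\begin{proof}
Put $X=K(\ell_p(J),\ell_q(\Lambda))$ and fix $\Omega\subseteq\{0,1\}^{\N}$ of cardinality $\aleph_1$. We may assume $\N\subseteq J$ and $\N\times\Omega\subseteq\Lambda$, and we denote the unit vectors of either space by $u_i$. For a finite set $S\subseteq\Omega$ and $n\in\N\cup\{\infty\}$, define the operator $T_{S,n}$ by
$$T_{S,n}u_m=\sum_{t\in S}u_{(m,t)}\qquad(m\in\N,\ m\leq n),$$
and by $0$ on all other unit vectors. Its columns have disjoint supports and $p\leq q$, so $\|T_{S,n}\|=(\#S)^{1/q}$. Call $S$ {\em $n$-coherent} if its members all have the same first $n$ digits, and put
$$A_d=\{T_{S,n}\mid n\in\N,\ \#S=d,\ S\text{ is $n$-coherent}\}.$$

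Let $\fa$ be an ultrafilter on $A_d$; we regard $S$ and $n$ as functions on $A_d$. Let $n_\infty\in\N\cup\{\infty\}$ be the limit of $n$ along $\fa$, and let $S_\infty$ consist of those $t\in\Omega$ for which $t\in S$ holds on a member of $\fa$. Then $\#S_\infty\leq d$, and comparing entries shows $\lim\fa=T_{S_\infty,n_\infty}$. If $n_\infty$ is finite, this operator has finite rank. Otherwise $S_\infty$ is $n$-coherent for every $n$, so it has at most one element and $\|\lim\fa\|\leq1$. Hence $\wk(A_d)\leq1$.

Clearly $\omega(A_d)\leq d^{1/q}$. Suppose that $A_d\subseteq W+\alpha B_X$ with $W$ weakly compact, and let $0<\eta<1$. The functions
$$f_{m,t}(G)=(Gu_m)(m,t)\qquad(G\in W,\ m\in\N,\ t\in\Omega)$$
are weakly continuous and uniformly bounded. For fixed $t$ they tend pointwise to $0$ as $m\to\infty$, because $G$ is compact and $(u_m)$ is weakly null. Lemma \ref{average} gives for each $t\in\Omega$ a mean $\mu_t$ with $|\sum_m\mu_t(m)f_{m,t}|<\eta$ on $W$. Since $\Omega$ is uncountable, some mean $\mu$ equals $\mu_t$ for infinitely many $t$. Choose $n$ such that $\mu$ is supported in $\{1,\dots,n\}$. Among these infinitely many $t$ there is an $n$-coherent set $S$ with $d$ elements.

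Now take $G\in W$ with $\|T_{S,n}-G\|\leq\alpha$. For $m\leq n$, the vector $v_m=(1-f_{m,t}(G))_{t\in S}$ is a restriction of the $m$-th column of $T_{S,n}-G$, so $\|v_m\|_q\leq\alpha$. Each of the $d$ coordinates of $\sum_m\mu(m)v_m$ has modulus greater than $1-\eta$. Thus $\alpha\geq(1-\eta)d^{1/q}$, and $\eta$ was arbitrary.
\end{proof}

The space $K(\ell_p(J),\ell_q(\Lambda))$, for $1<p,q<\infty$, is reflexive when $J$ or $\Lambda$ is finite and, by Pitt's theorem, when $p>q$ \cite[Corollary 3.2]{HK}. Both measures then vanish. The main result covers all remaining cases.

\begin{thm}\label{main}
Let $1<p\leq q<\infty$, let $J,\Lambda$ be infinite sets, and let $X=K(\ell_p(J),\ell_q(\Lambda))$.
\begin{enumerate}
\item[{\rm(1)}] If $J$ and $\Lambda$ are countable, then $\omega(A)=\wk(A)$ for every bounded set $A\subseteq X$.
\item[{\rm(2)}] Otherwise, for every $\varepsilon\in(0,1]$ there is a set $A\subseteq B_X$ with $\omega(A)=1$ and $\wk(A)=\varepsilon$.
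\end{enumerate}
In particular, for a Hilbert space $H$, the measures $\omega$ and $\wk$ are equivalent in $K(H)$ if and only if $H$ is separable, and in that case they are equal.
\end{thm}

\begin{proof}
(1) is contained in Corollary \ref{separable}.

(2) Transposition is a linear isometry of $X$ onto $K(\ell_{q'}(\Lambda),\ell_{p'}(J))$, where the conjugate exponents satisfy $q'\leq p'$. So we may assume that $\Lambda$ is uncountable. By Proposition \ref{nonseparable}, $X$ is not reflexive, so that $\wk(B_X)=1$ by Goldstine's theorem and Riesz's lemma. Choose $d$ with $d^{-1/q}\leq\varepsilon$ and put
$$A=d^{-1/q}A_d\cup\varepsilon B_X\subseteq B_X.$$
Then $\omega(A)=1$. Every ultrafilter on $A$ contains one of the two parts of the union, so $\wk(A)=\varepsilon$.
\end{proof}

In the next two corollaries we use that, for subsets of a subspace which is the range of a norm-one projection, each measure has the same value in the subspace as in the whole space \cite[Lemma 3.8]{HK}. Recall also that every C$^*$-algebra of compact operators is isomorphic to a $c_0$-sum of algebras $K(H_i)$ \cite[Section 1.4]{Arveson}.

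\begin{cor}
For a C$^*$-algebra $X$ which is the $c_0$-sum of algebras $K(H_i)$, $i\in I$, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\omega=\wk$ in $X$;
\item[{\rm(ii)}] $\omega$ and $\wk$ are equivalent in $X$;
\item[{\rm(iii)}] every $H_i$ is separable.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial. Each summand is the range of a norm-one projection, so (ii)$\Rightarrow$(iii) follows from Theorem \ref{main}. Proposition \ref{examples} and Theorem \ref{equality} give (iii)$\Rightarrow$(i).
\end{proof}

In the non-separable case an exact relation between the two measures survives. Together with Theorem \ref{main}(2), it shows that $\omega$ is not determined by countable subsets.

\begin{cor}
For $X$ as in Theorem {\rm\ref{main}} and every bounded set $A\subseteq X$,
$$\wk(A)=\sup\{\omega(C)\mid C\subseteq A\text{ countable}\}.$$
\end{cor}

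\begin{proof}
The matrices in a countable set $C\subseteq A$ are supported on countably many rows and columns. So $C$ lies in a copy of $K(\ell_p,\ell_q)$ which is the range of a norm-one projection, and $\omega(C)=\wk(C)\leq\wk(A)$.

Conversely, let $T$ be in the weak$^*$ closure of $A$, with $\dist(T,X)>\theta>0$. Deleting finitely many rows and columns changes $T$ by an operator of finite rank, so it leaves the norm above $\theta$. Hence $T$ has a sequence of finite submatrices of norm greater than $\theta$, no two of which share a row or a column. Choose a sequence in $A$ that converges to $T$ in the countably many entries involved, and let $C$ be the set of its terms. Any weak$^*$ cluster point $T'$ of this sequence has the same submatrices, whereas the corresponding submatrices of a compact operator tend to $0$ in norm. Therefore $\omega(C)\geq\wk(C)\geq\dist(T',X)\geq\theta$.
\end{proof}

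Our second application of Lemma \ref{average} concerns a space with separable dual. For $f\in L_2(\mathbb T)$, where $\mathbb T=\mathbb R/\mathbb Z$, and an arc $I\subseteq\mathbb T$, let $f_I$ be the average of $f$ over $I$, and put
$$\operatorname{osc}(f,I)=\Big(\frac1{|I|}\int_I|f-f_I|^2\Big)^{1/2},\qquad\|f\|_*=\sup_I\operatorname{osc}(f,I).$$
Here $|I|$ is the length of $I$, and $I=\mathbb T$ is allowed. Sarason's space $\VMO$ \cite{Sarason} consists of the functions, modulo constants, with $\operatorname{osc}(f,I)\to0$ uniformly as $|I|\to0$, under the norm $\|\cdot\|_*$. Its dual is the real-variable Hardy space $H^1$ of functions with integral $0$ \cite{CW}, in which the trigonometric polynomials are dense. Thus a bounded net in $\VMO$ is weakly null as soon as its Fourier coefficients at all non-zero frequencies tend to $0$.

\begin{thm}\label{vmo}
For every $d\geq1$ there is a countable bounded set $A\subseteq\VMO$ with $\wk(A)\leq1$ and $\omega(A)\geq\sqrt{d/2}$.
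\end{thm}

\begin{proof}
For a half-open dyadic interval $I\subseteq[0,1)$ of length $2^{-k}$, let $a_I(x)=\sin(2^{k+1}\pi x)$ on $I$ and $a_I=0$ elsewhere. Then $a_I$ is Lipschitz, $\int a_I=0$ and $\int a_I^2=|I|/2$. For $0\leq n<n'$, let $V(n,n')$ be the finite set of all sums $\sum_{I\in\mathcal P}a_I$, where $\mathcal P$ is a family of pairwise disjoint dyadic intervals of lengths $2^{-k}$ with $n<k\leq n'$. For $v\in V(n,n')$ and a Lipschitz function $u$ on $\mathbb T$ one has
\begin{equation}\label{lip}
\|v\|_*\leq\|v\|_\infty\leq1\qquad\text{and}\qquad\Big|\int vu\Big|\leq2^{-n}\Lip(u).
\end{equation}
We put
$$A=\{v_1+\dots+v_d\mid 0=n_0<n_1<\dots<n_d,\ v_i\in V(n_{i-1},n_i)\}.$$

Fix one such representation for each element of $A$, and let $\fa$ be an ultrafilter on $A$. If $n_d$ has a finite limit along $\fa$, then $\fa$ is principal. Otherwise, let $i$ be the least index with $n_i\to\infty$ along $\fa$. The terms $v_j$ with $j<i$ are constant on a member of $\fa$. By \eqref{lip}, those with $j>i$ tend weakly to $0$, and the weak$^*$ limit of $v_i$ has norm at most $1$. Hence $\wk(A)\leq1$.

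Now let $A\subseteq W+\alpha B_{\VMO}$ with $W$ weakly compact, and let $0<\eta<1/(2d)$. The functions
$$f_k(h)=\max\Big\{2^k\Big|\int ha_I\Big|\ \Big|\ I\text{ dyadic},\ |I|=2^{-k}\Big\}\qquad(h\in W)$$
are weakly continuous. Since $2^k|\int ha_I|\leq\operatorname{osc}(h,I)$, they are uniformly bounded and tend pointwise to $0$. Given $n$, Lemma \ref{average} provides a mean $\mu$, supported in some $\{n+1,\dots,n'\}$, with $\sum_k\mu(k)f_k<\eta$ on $W$. For $k=n+1,\dots,n'$ in turn, lay $\lfloor2^k\mu(k)\rfloor$ intervals of length $2^{-k}$ side by side, beginning at $0$ and continuing to the right. These intervals are dyadic and pairwise disjoint, and their total length lies between $1-2^{-n}$ and $1$. The corresponding $v\in V(n,n')$ satisfies
$$\int v^2\geq\frac{1-2^{-n}}2\qquad\text{and}\qquad\Big|\int hv\Big|\leq\sum_k\mu(k)f_k(h)<\eta\quad(h\in W).$$

We use this construction to choose $v_1,\dots,v_d$ successively. At step $i$ we take $n\geq n_{i-1}$ so large that $2^{-n}<\eta$ and $2^{-n}\Lip(v_j)<\eta$ for all $j<i$, and we put $n_i=n'$. Then $f=v_1+\dots+v_d$ belongs to $A$, and \eqref{lip} gives $\|f\|_2^2\geq d/2-d^2\eta>0$. Choose $h\in W$ with $\|f-h\|_*\leq\alpha$. Since $f$ is real-valued and $\int f=0$,
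$$\|f\|_2^2\leq\Big|\int(f-h)f\Big|+\Big|\int hf\Big|\leq\alpha\|f\|_2+d\eta.$$
Dividing by $\|f\|_2$ and letting $\eta\to0$, we obtain $\alpha\geq\sqrt{d/2}$.
\end{proof}

\begin{rem}
By Theorems \ref{equality} and \ref{vmo}, $\VMO$ lacks the patching property, so a separable dual alone does not suffice in Section 3. Moreover, for complex scalars, sending $f$ to the commutator of the Riesz projection with multiplication by $f$ embeds $\VMO$ isomorphically into $K(L_2(\mathbb T))$, by the theorems of Nehari, Hartman and Fefferman (see \cite[Chapter 1]{Peller}). Equivalence of $\omega$ and $\wk$ is invariant under isomorphisms. Hence $K(\ell_2)$ has a closed subspace in which the two measures are not equivalent, although they are equal in $K(\ell_2)$ and in all of its quotients.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} C. Angosto, B. Cascales, Measures of weak noncompactness in Banach spaces, Topology Appl. 156 (2009) 1412--1421.

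\bibitem{Arveson} W. Arveson, An Invitation to C$^*$-Algebras, Springer, New York, 1976.

\bibitem{AT} K. Astala, H.-O. Tylli, Seminorms related to weak compactness and to Tauberian operators, Math. Proc. Cambridge Philos. Soc. 107 (1990) 367--375.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces: An Introduction, Springer, Berlin, 1976.

\bibitem{CH} M.M. Clementino, D. Hofmann, Topological features of lax algebras, Appl. Categ. Structures 11 (2003) 267--286.

\bibitem{CW} R.R. Coifman, G. Weiss, Extensions of Hardy spaces and their use in analysis, Bull. Amer. Math. Soc. 83 (1977) 569--645.

\bibitem{CL} E. Colebunders, R. Lowen, A characterisation of probabilistic metrizability for approach spaces, arXiv:2601.06269, 2026.

\bibitem{DeBlasi} F.S. De Blasi, On a property of the unit sphere in a Banach space, Bull. Math. Soc. Sci. Math. R. S. Roumanie 21 (1977) 259--262.

\bibitem{FHMZ} M. Fabian, P. H\'ajek, V. Montesinos, V. Zizler, A quantitative version of Krein's theorem, Rev. Mat. Iberoamericana 21 (2005) 237--248.

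\bibitem{HK} J. Hamhalter, O.F.K. Kalenda, Measures of weak non-compactness in spaces of nuclear operators, Math. Z. 292 (2019) 453--471; arXiv:1711.08906.

\bibitem{HKPP} J. Hamhalter, O.F.K. Kalenda, A.M. Peralta, H. Pfitzner, Measures of weak non-compactness in preduals of von Neumann algebras and JBW$^*$-triples, J. Funct. Anal. 278 (2020) 108300; arXiv:1901.08056.

\bibitem{HWW} P. Harmand, D. Werner, W. Werner, M-Ideals in Banach Spaces and Banach Algebras, Lecture Notes in Math. 1547, Springer, Berlin, 1993.

\bibitem{KKS} M. Ka\v cena, O.F.K. Kalenda, J. Spurn\'y, Quantitative Dunford--Pettis property, Adv. Math. 234 (2013) 488--527; arXiv:1110.1243.

\bibitem{LT} H. Lai, W. Tholen, Quantale-valued approach spaces via closure and convergence, arXiv:1604.08813, 2016.

\bibitem{Lowen} R. Lowen, Index Analysis: Approach Theory at Work, Springer, London, 2015.

\bibitem{Peller} V.V. Peller, Hankel Operators and Their Applications, Springer, New York, 2003.

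\bibitem{Ptak} V. Pt\'ak, A combinatorial lemma on the existence of convex means and its application to weak compactness, in: Convexity, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, pp. 437--450.

\bibitem{Sarason} D. Sarason, Functions of vanishing mean oscillation, Trans. Amer. Math. Soc. 207 (1975) 391--405.

\bibitem{Talagrand} M. Talagrand, Espaces de Banach faiblement $\mathcal K$-analytiques, Ann. of Math. 110 (1979) 407--438.

\end{thebibliography}

\end{document}
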